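\documentclass[11pt]{article}
\usepackage[a4paper, total={17cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\def\Id{\mathrm{Id}}
\def\dv{\operatorname{div}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\par\medskip}

\title{Finite Groups of Random Walks in the Quarter Plane:\\ a Short Proof of the Cayley-type Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dragovi\'c and Radnovi\'c that solves the Malyshev problem. For every $n\ge2$, that theorem uses Hankel determinants to characterize the random walks in the quarter plane with a smooth kernel curve and a group of order $2n$.
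We write the cubic from the theorem as the determinant of a pencil of $3\times3$ matrices, which shows that it is unaffected by unimodular changes of the two variables.
After one such change, the horizontal lines become the chords through the marked point of the cubic, and the QRT transformation becomes the chord rule for adding that point.
No elliptic functions, blow-ups or machine computations are needed.
The same argument covers all irreducible singular biquadratics, and it gives the periodicity conditions in the Darboux problem for $4$-bar links.
\end{abstract}

\tableofcontents

\section{Introduction}

We give an elementary proof of the solution to the problem, posed by Malyshev in 1970 \cite{Mal}, of describing the random walks in the quarter plane whose group has a given finite order $2n$.

Conditions for $n=2,3$ are in \cite{FIM}, and for $n=4$ in \cite{FI}.
Jiang, Tavakoli and Zhao \cite{JTZ} gave a recursive criterion based on division polynomials.
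Closed-form conditions for all $n$, for a smooth kernel curve, were obtained by Dragovi\'c and Radnovi\'c \cite[Theorem 3.3]{DR25}.
They applied them to the problem of Darboux \cite{Dar} on periodic $4$-bar links, and later to the classification of weighted walks \cite{DR26}.
Their result is Theorem \ref{th:main} below.

The proof in \cite{DR25} rests on two outside sources.
The first is the monograph of Duistermaat \cite[Corollary 2.4.7, Lemma 2.4.13, Proposition 2.5.6]{Dui}, on which \cite{JTZ} also relies.
There the biquadratic curve is uniformized, the invariants of its period lattice are identified, and the functions $\wp$, $\wp'$ and the translation point are computed in terms of the nine coefficients.
The second is the treatment by Griffiths and Harris \cite{GH} of Cayley's conditions \cite{Cay} for Poncelet polygons.

Our proof does not assume any of these results.
Its main point is that the coordinates of the translation point never have to be derived for a general biquadratic.
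One determinant identity (Lemma \ref{lem:det}) shows that the cubic and its marked point do not depend on the choice of unimodular coordinates.
We then place a ramification point at $(\infty,\infty)$.
In these coordinates, completing the square gives the cubic, and the two switches are the two steps in the definition of addition on it (Proposition \ref{prop:chord}).
Besides basic facts on algebraic curves, we use only the group law of a cubic, which is already needed to state the theorem.

Several ingredients have earlier sources.
Writing the resolvent of a quartic as the discriminant of a pencil of conics is classical, as is sending a branch point to infinity.
For the relation between biquadratics and pairs of conics, see \cite{BZ}.
The description of QRT maps by addition on cubics is due to Tsuda \cite{Tsu}.
That the coordinates of the marked point are invariants of degrees $2$ and $3$ is known from Bhargava and Ho \cite[Section 6.1]{BH}; see also \cite[Section 2]{FR}.
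Biquadratics equivalent to our normal form are built from cubics in \cite[Examples 4.2 and 4.3]{DR25}, and we run that construction backwards.
Lemma \ref{lem:abel} is a case of Abel's theorem, proved with the product of lines familiar from Miller's algorithm \cite{Mil}.
The final passage to Hankel determinants follows \cite{GH}.
Our contribution is the short and complete argument assembled from these ideas.

The whole proof is in Sections \ref{sec:cubic} and \ref{sec:smooth}.
Sections \ref{sec:small}--\ref{sec:links} contain only consequences and an extension.

\subsection{The group of a random walk}

A random walk in the quarter plane with interior transition probabilities $p_{ij}$, $-1\le i,j\le1$, has the kernel $xy\big(\sum p_{ij}x^iy^j-1\big)$.
Positivity will play no role, so we consider any biquadratic polynomial with complex coefficients:
\begin{equation}\label{eq:Q}
Q(x,y)=\sum_{i,j=0}^2a_{ij}x^iy^j=a(x)y^2+b(x)y+c(x).
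\end{equation}
Regarded as a form of bidegree $(2,2)$, it defines a curve $\mathcal C\subset\mathbb P^1\times\mathbb P^1$.
Until Section \ref{sec:singular} we assume that $\mathcal C$ is smooth.
Then $\mathcal C$ contains no horizontal or vertical line, because such a line would meet the rest of the curve at a singular point.

The \emph{horizontal switch} $h$ exchanges the two points of $\mathcal C$ with the same $y$, and the \emph{vertical switch} $v$ exchanges the two points with the same $x$.
The \emph{QRT transformation} is $\delta=v\circ h$, and the \emph{group of the random walk} is $\mathcal H=\langle h,v\rangle$.
This group is dihedral, and its order is twice the order of $\delta$.

\section{Biquadratic curves and their cubics}\label{sec:cubic}

In this section we attach a cubic with a marked point to $Q$, and we show that $\delta$ is the translation by that point.

\subsection{The cubic as a determinant}

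Write the discriminant of $Q$ with respect to $y$ as
$$
\Delta(x)=b(x)^2-4a(x)c(x)=e_4x^4+4e_3x^3+6e_2x^2+4e_1x+e_0 .
$$
Its Eisenstein invariants are
$$
D=e_0e_4+3e_2^2-4e_1e_3,\qquad
E=e_0e_3^2+e_1^2e_4-e_0e_2e_4-2e_1e_2e_3+e_2^3 .
$$
Let $M=(a_{ij})_{i,j=0}^2$. As in \cite{Dui,DR25}, put
\begin{equation}\label{eq:XY}
X_0=\frac{a_{11}^2-4a_{12}a_{10}-4a_{21}a_{01}+8a_{02}a_{20}+8a_{22}a_{00}}{12},
\qquad Y_0=\det M,
\end{equation}
and consider the projective cubic and the point
$$
\Gamma:\ Y^2=4X^3-DX+E,\qquad P=(X_0,Y_0).
$$
We use the shifted coordinate $t=X-X_0$. In it, $P=(0,Y_0)$ and
$$
\Gamma:\ Y^2=R(t),\qquad R(t):=4(X_0+t)^3-D(X_0+t)+E .
$$
Finally, let
$$
J=\begin{pmatrix}0&0&-2\\0&1&0\\-2&0&0\end{pmatrix}.
$$
A quadratic polynomial with the row of coefficients $r$ has the discriminant $rJr^T$.

\begin{lemma}\label{lem:det}
For every biquadratic polynomial $Q$,
\begin{equation}\label{eq:det}
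R(t)=-\tfrac14\det\big(MJM^T+4tJ^{-1}\big).
\end{equation}
In particular $R(0)=Y_0^2$, so $P$ lies on $\Gamma$.
\end{lemma}

\begin{proof}
The symmetric matrix $G=MJM^T$ has the entries $G_{ik}=a_{i1}a_{k1}-2a_{i0}a_{k2}-2a_{i2}a_{k0}$, and
\begin{equation}\label{eq:pencil}
G+4tJ^{-1}=
\begin{pmatrix}
G_{00}&G_{01}&G_{02}-2t\\
G_{01}&G_{11}+4t&G_{12}\\
G_{02}-2t&G_{12}&G_{22}
\end{pmatrix}.
\end{equation}
Since $(1,x,x^2)M=(c(x),b(x),a(x))$, we have
\begin{equation}\label{eq:Delta}
\Delta(x)=G_{00}+2G_{01}x+(G_{11}+2G_{02})x^2+2G_{12}x^3+G_{22}x^4 .
\end{equation}
Thus $G_{11}+2G_{02}=6e_2$, while \eqref{eq:XY} says that $G_{11}-4G_{02}=12X_0$.
Hence $G_{02}=e_2-2X_0$ and $G_{11}=4e_2+4X_0$.
Take the factor $2$ out of the middle row and the middle column of \eqref{eq:pencil}. With $X=X_0+t$, we get
\begin{align*}
\tfrac14\det(G+4tJ^{-1})
&=\det\begin{pmatrix}e_0&e_1&e_2-2X\\ e_1&e_2+X&e_3\\ e_2-2X&e_3&e_4\end{pmatrix}\\
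&=e_0e_4(e_2+X)+2e_1e_3(e_2-2X)-(e_2+X)(e_2-2X)^2-e_0e_3^2-e_1^2e_4\\
&=-4X^3+DX-E .
\end{align*}
The last claim follows from $\det J=-4$.
\end{proof}

\begin{remark}
Equivalently, $R(t)=\frac1{16}\det\big(4t\,\Id+(JM)(JM^T)\big)$, and this does not change when $M$ is transposed.
So $D$ and $E$ may be computed from either discriminant of $Q$, which is a theorem of Frobenius \cite{Fro}.
\end{remark}

\subsection{A normal form}

A \emph{unimodular substitution} in $x$ replaces $Q$ by
$$
(\gamma x+\varepsilon)^2\,Q\Big(\frac{\alpha x+\beta}{\gamma x+\varepsilon},\,y\Big),
\qquad \alpha\varepsilon-\beta\gamma=1,
$$
and similarly in $y$.
Such substitutions preserve the families of horizontal and vertical lines.
They therefore identify the old and the new curves together with their switches.

\begin{lemma}\label{lem:inv}
Unimodular substitutions do not change $R$, $\Gamma$ or $P$.
\end{lemma}

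\begin{proof}
A unimodular substitution acts on the coefficient rows of quadratic polynomials by a linear map $r\mapsto rT$ that preserves the discriminant.
Thus $TJT^T=J$, or equivalently $T^TJ^{-1}T=J^{-1}$.
In particular $\det T=\pm1$, and $\det T=1$ because $SL_2(\mathbb C)$ is connected.

Substitutions in $x$ and $y$ replace $M$ by $T^TMS$, where $T$ and $S$ are two such matrices.
Then $MJM^T+4tJ^{-1}$ is replaced by $T^T(MJM^T+4tJ^{-1})T$.
So $Y_0$ is unchanged, and by \eqref{eq:det} so is $R$.
The polynomial $R=4t^3+12X_0t^2+\dots$ determines $X_0$, and hence also $D$ and $E$.
\end{proof}

\begin{lemma}\label{lem:normal}
If $\mathcal C$ is smooth, then unimodular substitutions bring $Q$ to the form
\begin{equation}\label{eq:normal}
Q(x,y)=xy^2+(a_{11}x+a_{01})y-x^2+a_{10}x+a_{00}.
\end{equation}
\end{lemma}

\begin{proof}
Regard $\Delta$ as a binary quartic and choose a zero $x_0\in\mathbb P^1$ of it.
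The binary quadratic form $Q(x_0,\cdot)$ is non-zero and has a double root $y_0$.
Move $(x_0,y_0)$ to $(\infty,\infty)$.
Then $a_{22}=a_{21}=0$ and $a_{20}\ne0$.
In the local coordinates $1/x$, $1/y$, the linear part of the equation of $\mathcal C$ is $a_{12}/x$, so smoothness gives $a_{12}\ne0$.

Now $a(x)=a_{12}x+a_{02}$, and a shift of $x$ makes $a_{02}=0$.
The diagonal substitutions multiply $a_{ij}$ by $\lambda^{i-1}\mu^{j-1}$, with arbitrary non-zero $\lambda$ and $\mu$.
We use them to make $a_{12}=1$ and $a_{20}=-1$.
\end{proof}

\subsection{The QRT transformation as the chord rule}

We recall the group law \cite[Section III.2]{Sil}.
The smooth points of a cubic $Y^2=R(t)$ form an abelian group whose zero is the point at infinity $O$.
Three of them add up to $O$ exactly when they are the intersection of the cubic with a line, counted with multiplicities.
The inverse of $(t,Y)$ is $(t,-Y)$.

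\begin{proposition}\label{prop:chord}
If $\mathcal C$ is smooth, then so is $\Gamma$, and there is an isomorphism $\mathcal C\to\Gamma$ under which
$$
v(A)=-A,\qquad h(A)=-A-P,\qquad \delta(A)=A+P .
$$
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:inv} and \ref{lem:normal}, we may assume that $Q$ has the form \eqref{eq:normal}. Then
$$
M=\begin{pmatrix}a_{00}&a_{01}&0\\ a_{10}&a_{11}&1\\ -1&0&0\end{pmatrix},
\qquad Y_0=-a_{01},\qquad G_{02}=G_{22}=0,\qquad G_{12}=2 .
$$
Formulas \eqref{eq:det}--\eqref{eq:Delta} now give
$$
R(t)=G_{00}+2G_{01}t+G_{11}t^2+4t^3=\Delta(t).
$$
Put
\begin{equation}\label{eq:map}
t=x,\qquad Y=-2xy-b(x)=Y_0-(2y+a_{11})\,x .
\end{equation}
Since $a(x)=x$, completing the square gives the identity
\begin{equation}\label{eq:square}
Y^2-R(t)=4x\,Q(x,y).
\end{equation}
Therefore \eqref{eq:map} is an isomorphism between the parts of $\mathcal C$ and $\Gamma$ lying over $\mathbb P^1\setminus\{0,\infty\}$.
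These parts omit only finitely many points.

The cubic is smooth at $O$, so a singular point could only lie over $t=0$.
That would require $\Delta(0)=\Delta'(0)=0$, that is, $a_{01}=a_{00}=0$.
But then $\mathcal C$ would contain the line $x=0$.
Hence $\Gamma$ is smooth, and the birational map \eqref{eq:map} extends to an isomorphism.

The switch $v$ exchanges the two points with the same $t$, so $v(A)=-A$.
For fixed $y$, the formulas \eqref{eq:map} parametrize a line through $P=(0,Y_0)$.
By \eqref{eq:square}, for generic $y$ this line meets $\Gamma$ at $P$ and at the two points given by $Q(x,y)=0$.
Those are the points exchanged by $h$.
Thus $A+h(A)+P=O$ for generic $A$, hence for all $A$, and $\delta(A)=-h(A)=A+P$.
\end{proof}

\section{Smooth case: groups of random walks of a finite order}\label{sec:smooth}

It remains to decide when $nP=O$.

The functions regular on $\Gamma\setminus\{O\}$ are the polynomials $p(t)+q(t)Y$.
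At $O$, the functions $t$ and $Y$ have poles of orders $2$ and $3$.
The two summands therefore have poles of different parity, which cannot cancel.
So the polynomials with a pole of order at most $n$ at $O$ form the space
$$
V_n=\{\,p(t)+q(t)Y\mid 2\deg p\le n,\ \ 2\deg q+3\le n\,\}.
$$
In particular, $V_1$ consists of the constants.

\begin{lemma}\label{lem:abel}
For $n\ge2$, we have $nP=O$ if and only if some non-zero $f\in V_n$ vanishes at $P$ to order at least $n$.
\end{lemma}

\begin{proof}
Write $[A]$ for the divisor of a point $A$.
By the group law, for each $k$ there are linear forms $\ell_k$ and $\ell_k'$ that cut out on $\Gamma$ the divisors
$$
[P]+[kP]+[-(k+1)P]\qquad\text{and}\qquad [O]+[(k+1)P]+[-(k+1)P],
$$
respectively. The divisor of $F=\prod_{k=1}^{n-1}\ell_k/\ell_k'$ telescopes:
$$
\dv F=n[P]-[nP]-(n-1)[O].
$$
If $nP=O$, we take $f=F$.
Conversely, given $f$, we have $\dv(f/F)\ge[nP]-[O]$.
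Hence $f/F$ belongs to $V_1$ and is a non-zero constant.
So $0\ge[nP]-[O]$, which means that $nP=O$.
\end{proof}

If $Y_0\ne0$, then $t$ is a local coordinate at $P$, and we can expand $Y$ there:
\begin{equation}\label{eq:taylor}
\sqrt{4X^3-DX+E}=\sqrt{R(t)}=C_0+C_1t+C_2t^2+\dots,\qquad C_0=Y_0 .
\end{equation}
For $n\ge3$, define $H_n$ by
$$
H_{2k+1}=\det\begin{pmatrix}
C_2&C_3&\dots&C_{k+1}\\
C_3&C_4&\dots&C_{k+2}\\
\vdots&&&\vdots\\
C_{k+1}&C_{k+2}&\dots&C_{2k}
\end{pmatrix},
\qquad
H_{2k}=\det\begin{pmatrix}
C_3&C_4&\dots&C_{k+1}\\
C_4&C_5&\dots&C_{k+2}\\
\vdots&&&\vdots\\
C_{k+1}&C_{k+2}&\dots&C_{2k-1}
\end{pmatrix}.
$$

\begin{theorem}[Dragovi\'c and Radnovi\'c, \cite{DR25}]\label{th:main}
Let $\mathcal C$ be a smooth biquadratic curve given by \eqref{eq:Q}.
\begin{itemize}
\item[(a)] The QRT transformation $\delta$ has the same order as the translation by $P=(X_0,Y_0)$ on $\Gamma$.
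\item[(b)] This order is $2$ if and only if $\det(a_{ij})=0$.
If $\det(a_{ij})\ne0$ and $n\ge3$, then
$$
\delta^n=\Id\iff nP=O\iff H_n=0 .
$$
Thus $\mathcal H$ has order $2n$ exactly when $n$ is the least index with $H_n=0$, and it is infinite when there is no such index.
\item[(c)] The coefficients $C_s$ are rational functions of the $a_{ij}$.
More precisely, $Y_0^{2s-1}C_s\in\mathbb Q[a_{ij}]$ for $s\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is contained in Proposition \ref{prop:chord}.

For (b), note that $P\ne O$, and that $P=-P$ exactly when $Y_0=0$.
Now let $Y_0\ne0$ and $n\ge3$. Put $k=\lfloor n/2\rfloor$ and $m=n-1-k$.
The elements of $V_n$ are the functions $f=p+qY$ with
$$
\deg p\le k,\qquad q=q_1t^{m-1}+q_2t^{m-2}+\dots+q_m .
$$
By Lemma \ref{lem:abel}, $nP=O$ exactly when the coefficients of $1,t,\dots,t^{n-1}$ vanish in the expansion of some such $f\neq0$.
For each $q$, exactly one $p$ cancels the coefficients of $1,t,\dots,t^k$, and $p=0$ if $q=0$.
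The coefficients of $t^{k+1},\dots,t^{n-1}$ do not involve $p$, and they give the square system
$$
\sum_{j=1}^mC_{k-m+i+j}\,q_j=0,\qquad i=1,\dots,m .
$$
Here $m=k$ for odd $n$, and $m=k-1$ for even $n$. In both cases the determinant of the system is $H_n$.
So a non-zero solution exists if and only if $H_n=0$.

For (c), write $R=\sum r_st^s$, where $r_s\in\mathbb Q[a_{ij}]$.
Squaring \eqref{eq:taylor} gives $2Y_0C_s=r_s-\sum_{0<l<s}C_lC_{s-l}$ for $s\ge1$.
Multiply by $Y_0^{2s-2}$ and apply induction on $s$.
\end{proof}

\begin{remark}
In \cite[Theorem 3.3(b)]{DR25} the condition $H_n=0$ is phrased as the translation being ``of order $n$''.
This has to be read as ``of order dividing $n$'', as in the restatement \cite[Theorem 2.3]{DR26}; see Example \ref{ex:kreweras}.
Part (b) above gives both that statement and the exact order.
\end{remark}

\section{Groups of small orders}\label{sec:small}

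With \eqref{eq:det}, the criterion can be applied without computing $D$ and $E$.

\begin{corollary}\label{cor:small}
Let $\mathcal C$ be smooth, and let $R=r_0+r_1t+r_2t^2+4t^3$ be given by \eqref{eq:det}.
Then $\mathcal H$ has order $4$ if and only if $r_0=0$. For $r_0\ne0$, it has
\begin{itemize}
\item[(i)] order $6$ if and only if $4r_0r_2=r_1^2$;
\item[(ii)] order $8$ if and only if $r_1(4r_0r_2-r_1^2)=32r_0^2$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $H_3=C_2$ and $H_4=C_3$. The recursion from the proof of Theorem \ref{th:main}(c) gives
$8Y_0^3C_2=4r_0r_2-r_1^2$ and $16Y_0^5C_3=32r_0^2-r_1(4r_0r_2-r_1^2)$.
\end{proof}

\begin{example}\label{ex:kreweras}
Consider the Kreweras walk, whose only non-zero transition probabilities are $p_{11}$, $p_{0,-1}$ and $p_{-1,0}$.
Let $\rho$ be their product, and assume $\rho\neq1/27$, so that $\mathcal C$ is smooth.
Formula \eqref{eq:det} gives $R=(t+\rho)^2+4t^3$ and $Y_0=-\rho$. Hence
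$$
\sqrt{R(t)}=-(t+\rho)-\frac{2t^3}{t+\rho}+O(t^6).
$$
Thus $C_2=0$, and the group has order $6$.
The coefficients $C_3,C_4,C_5$ form a geometric progression, so $H_6=0$ as well, although $\delta$ has order $3$.
\end{example}

\section{Singular cases: irreducible biquadratics}\label{sec:singular}

Singular curves receive a separate treatment in \cite[Section 5]{DR25}.
For the irreducible ones, the proof above needs only small changes.

\begin{theorem}\label{th:singular}
Theorem \ref{th:main} holds whenever $Q$ is irreducible as a form of bidegree $(2,2)$.
Here $\delta$ is regarded as a birational map of $\mathcal C$, and $P$ as an element of the group of smooth points of $\Gamma$.
\end{theorem}

\begin{proof}
The curve again contains no horizontal or vertical line.
We go through the three places where smoothness was used.

\emph{Lemma \ref{lem:normal}.}
As $Q$ is irreducible, the binary quartic $\Delta$ is not a square.
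So it has a zero of multiplicity $1$ or $3$, and in either case it has a simple zero.
Take that zero as $x_0$.
After $(x_0,y_0)$ is moved to $(\infty,\infty)$, the polynomial $\Delta$ has degree exactly $3$, with leading coefficient $-4a_{12}a_{20}$.
Hence $a_{12}a_{20}\ne0$, and the reduction continues as before.

\emph{Proposition \ref{prop:chord}.}
The map \eqref{eq:map} is still birational, and $\Gamma$ is still smooth over $t=0$, in particular at $P$.
The same computation gives $\delta(A)=A+P$ for generic $A$.

\emph{Lemma \ref{lem:abel}.}
Each of the lines $\ell_k=0$ and $\ell_k'=0$ meets $\Gamma$ in three smooth points, counted with multiplicities, so it misses the singular point.
Therefore $F$ is regular and non-zero at that point.
The functions $F$ and $f/F$ are thus regular on the whole affine cubic in the respective cases, and the proof applies as written.
\end{proof}

\begin{example}
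If $\mathcal C$ is singular at the origin, then $a_{00}=a_{01}=a_{10}=0$ and $G_{00}=G_{01}=0$. By \eqref{eq:pencil},
$$
R(t)=(t+a_{02}a_{20})^2(4t+a_{11}^2).
$$
This explains why the periodicity condition in \cite[Theorem 5.3]{DR25} involves only $a_{11}$ and $a_{02}a_{20}$.
\end{example}

\section{Planar four-bar links}\label{sec:links}

We finish with the Darboux problem.
In this section $a,b,c,d$ denote the lengths of the four bars, each shorter than the sum of the other three.
The configurations of the link are the quadrilaterals with
$$
V_1=(0,0),\quad V_2=(a,0),\quad V_3=(a+b\cos\varphi,\,b\sin\varphi),\quad V_4=(d\cos\psi,\,d\sin\psi),\quad |V_3V_4|=c .
$$
With $x=\cot(\varphi/2)$ and $y=-\tan(\psi/2)$, the last condition becomes the biquadratic
\begin{align*}
L:\quad &\big((a+b+d)^2-c^2\big)x^2y^2+\big((a+b-d)^2-c^2\big)x^2+\big((a-b+d)^2-c^2\big)y^2\\
&\qquad+8bd\,xy+(a-b-d)^2-c^2=0 .
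\end{align*}
The \emph{Darboux transformation} is the composition of two moves: the reflection of $V_4$ in the diagonal $V_1V_3$, and the reflection of $V_3$ in the diagonal $V_2V_4$.
The first keeps $x$ and the second keeps $y$, so they are the two switches of $L$.

\begin{corollary}
Suppose that $L$ is irreducible, and put $\kappa=a^2-b^2+c^2-d^2$.
The Darboux transformation has order $2$ if and only if $\kappa=0$.
For $\kappa\ne0$ and $n\ge3$, its $n$-th iterate is the identity if and only if $H_n=0$, where $H_n$ is formed from the Taylor coefficients at $\tau=0$ of
$$
\sqrt{(\tau+4b^2d^2)\big((\tau+\kappa^2)(\tau+4b^2d^2)-4a^2c^2\tau\big)}.
$$
\end{corollary}

\begin{proof}
The configurations form an infinite subset of $L$, so an iterate of $\delta$ fixes all of them only if it is the identity on $L$.
Here $G_{01}=G_{12}=0$, and \eqref{eq:pencil} gives
$$
R(t)=(4t+a_{11}^2)\big(t^2+2(a_{00}a_{22}+a_{02}a_{20})t+(a_{00}a_{22}-a_{02}a_{20})^2\big).
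$$
The coefficients of $L$ satisfy
$$
a_{11}=8bd,\qquad a_{00}a_{22}-a_{02}a_{20}=-8bd\kappa,\qquad a_{00}a_{22}+a_{02}a_{20}=2(\kappa^2+4b^2d^2-4a^2c^2).
$$
Thus $R(4\tau)/256$ is the stated cubic.
This rescaling multiplies each $H_n$ by a non-zero constant, and Theorem \ref{th:singular} applies.
\end{proof}

For $n=3$ we recover the condition $b^2d^2\kappa^2=(a^2c^2-b^2d^2)^2$ of Izmestiev \cite{Izm}.

\end{document}
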